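\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{xspace}
\usepackage{enumitem}

\newcommand\PI{PI\xspace}
\newcommand\PII{PII\xspace}
\newcommand\Z{{\mathbb Z}}
\newcommand\cD{{\mathcal D}}
\newcommand\cH{{\mathcal H}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cT{{\mathcal T}}
\newcommand\cW{{\mathcal W}}
\newcommand\eps{\varepsilon}
\newcommand\sd{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\newtheorem*{defn}{Definition}

\title{First Player Wins in Avoidance Games\\ with Prescribed Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  In an avoidance game two players alternately claim points of a board,
  and whoever first occupies a forbidden set loses. If the game has an
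  automorphism that is a fixed-point-free involution, then the second
  player can avoid defeat by mirroring his opponent.

  We show that for primitive groups this is essentially the only way in
  which symmetry protects the second player. Apart from the alternating
  and symmetric groups, a primitive group of large degree is the
  automorphism group of a first player win if and only if it contains no
  fixed-point-free involution. In particular, on every large complete
  graph there is a sim-like game that the first player wins. This answers
  one question of Johnson, Leader and Walters, and settles another for
  all but finitely many primitive groups.
\end{abstract}

\section{Introduction}
An \emph{avoidance game} consists of a finite set, the \emph{board},
together with a family of subsets, the \emph{lines}. Two players
alternately claim unclaimed points, and a player loses as soon as he owns
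a whole line. If the board fills up before this happens then the game is
drawn. The best known example is Sim~\cite{simmons}, where the board is
the edge set of $K_6$ and the lines are the triangles. An
\emph{automorphism} of a game is a permutation of the board preserving
the family of lines.

When completing a line wins, strategy stealing shows that Player~II cannot
have a winning strategy. Beck~\cite{beckramsey} asked for a counterpart of
this argument for avoidance games, and one might hope to show that
Player~I cannot win a sufficiently symmetric game. Johnson, Leader and
Walters~\cite{jlw} proved that transitivity is not enough: they found
transitive Player~I wins on $n$ points whenever $n$ is neither a prime nor
a power of~2. In their constructions the group is chosen to suit the
strategy. A natural board, however, comes with a group of its own, and
they asked \cite[Question~4]{jlw} which groups can be the automorphism
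group of a transitive Player~I win. In other words, which kinds of
symmetry do guarantee that Player~II is safe?

Two kinds are easy to spot. If some automorphism is a fixed-point-free
involution then Player~II can mirror each move. If the group is the
alternating group $A_n$ or the symmetric group $S_n$ then only the number
of points a player owns matters, and Player~I reaches each number first.
Our main result is that, for large primitive groups, there is nothing
else. (A transitive group is \emph{primitive} if it preserves no
non-trivial partition of the board.)

\begin{theorem}\label{t:primitive}
  Let $n$ be sufficiently large, and let $G$ be a primitive permutation
  group on $n$ points other than $A_n$ and $S_n$. Then $G$ is the
  automorphism group of an avoidance game that is a Player~I win if and
  only if $G$ contains no fixed-point-free involution.
\end{theorem}

The case that has received most attention is that of \emph{sim-like}
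games, in which the board is the edge set of $K_m$ and the lines are the
copies of the graphs in some forbidden family. For large $m$, Player~II
wins when the forbidden graph is a path with two edges (Harary, Slany and
Verbitsky~\cite{hsv}), any larger fixed star (Beker~\cite{beker}), or a
path with three edges (Stojakovi\'c and Stratijev~\cite{ss}).
Malekshahian~\cite{malek} gave strategy stealing arguments for certain
positions of the triangle game. Whether Player~I can win any sim-like game
was asked in \cite[Question~3]{jlw} and again in
\cite[Question~8]{beker}. It turns out that he can.

\begin{theorem}\label{t:sim}
  For every sufficiently large $m$ there is a sim-like game on $K_m$ that
  is a Player~I win.
\end{theorem}

The forbidden family here depends on $m$. The theorem does not decide the
Ramsey Avoidance Game, in which a clique is forbidden, but it shows that
the symmetry of that game is not enough to rule out a Player~I win.

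Both theorems come from a more general one. For a permutation $g$, write
$\mu(g)$ for the number of points that $g$ moves.

\begin{theorem}\label{t:general}
  There is an absolute constant $c>0$ with the following property. Let
  $G$ be a non-trivial permutation group on a finite set such that
  \begin{equation}\label{e:motion}
    \sum_{g\in G,\ g\ne1}2^{-c\mu(g)}\le c.
  \end{equation}
  Then $G$ is the automorphism group of an avoidance game that is a
  Player~I win if and only if $G$ contains no fixed-point-free involution.
\end{theorem}

Condition~\eqref{e:motion} holds for every transitive group of large
degree $n$ and order $2^{o(\sqrt n)}$, primitive or not. This gives
information about abstract groups as well.

\begin{theorem}\label{t:abstract}
  Every sufficiently large finite group with no non-trivial normal
  $2$-subgroup is isomorphic to the automorphism group of a transitive
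  avoidance game that is a Player~I win.
\end{theorem}

This covers all large simple groups and all large groups of odd order.
Cyclic groups of prime order show, incidentally, that every large prime
occurs as a board size. Theorems~\ref{t:primitive} and~\ref{t:abstract}
use results that depend on the classification of finite simple groups,
whereas Theorems~\ref{t:sim} and~\ref{t:general} do not.

The closest earlier result to Theorem~\ref{t:general} comes from Isbell's
work on fair games (see \cite{isbell,cfk}). If a transitive group has no
fixed-point-free element whose order is a power of~2, then it preserves a
maximal intersecting family. When $n$ is even, it is shown in~\cite{jlw}
that strategy stealing turns such a family into a Player~I win. This never
applies to $K_m$, since there is a self-complementary graph on $m$
vertices whenever $\binom m2$ is even. Sums like the one
in~\eqref{e:motion} are familiar from proofs that a random set has trivial
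stabiliser; see Cameron, Neumann and Saxl~\cite{cns} and Russell and
Sundaram~\cite{rs}.

The idea of our proof is that Player~I can `sign' his set so that it
singles out an element $a$ of $G$. Player~II can of course do the same,
with an element $b$ of his choice. The pair $\{a,b\}$ then determines a
small tie-break, which Player~I wins by staying out of it for as long as
possible. The tie-break must be invariant under any involution exchanging
$a$ and $b$, and this is the only place where we need such an involution
to have a fixed point. The main work is to make sure that Player~II can
neither spoil Player~I's signature nor keep his own ambiguous until it is
too late.

\medskip
Section~\ref{s:no} deals with groups for which Player~II is safe, and
Section~\ref{s:tools} describes three auxiliary games. In
Section~\ref{s:main} we combine these to prove Theorem~\ref{t:general}.
The other theorems are deduced in Section~\ref{s:groups}, and we finish
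with some open problems.

\medskip
Throughout, the board is $X$, its size is $n$, and $k=\lfloor n/2\rfloor$.
We write $X^{(k)}$ for the family of $k$-subsets of $X$, and \PI and \PII
for the players. A point is \emph{red} if \PI has claimed it, \emph{blue}
if \PII has, and \emph{free} otherwise. Groups act on the left. We make no
attempt to optimise constants.

\section{Groups with no first player win}\label{s:no}
The first part of the following proposition is the mirror argument
of~\cite{hsv,jlw}. The third shows that primitivity cannot simply be
dropped from Theorem~\ref{t:primitive}.

\begin{proposition}\label{p:no}
  An avoidance game is not a \PI win if its automorphism group contains
  any of the following:
  \begin{enumerate}[label=(\alph*)]
  \item a fixed-point-free involution;
  \item the group $A_n$, where $n\ge3$;
  \item the group of all even permutations preserving a partition of the
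    board into $r$ pairs, where $r\ge3$.
  \end{enumerate}
\end{proposition}

When $r$ is odd the group in (c) is transitive and has no fixed-point-free
involution, since a product of $r$ transpositions is odd.

\begin{proof}
  If the players' sets lie in the same orbit at the end of a round, then
  \PII cannot have lost in that round, as \PI would have lost before him.
  In case~(a), with involution $h$, \PII arranges this by answering $x$
  with $hx$. In case~(b) it is automatic.

  In case~(c), the orbit of a set that misses some pair is determined by
  the numbers of pairs it meets once and twice. The sets meeting each pair
  once form two orbits, and changing the choice in one pair changes the
  orbit. For $r-2$ rounds \PII takes the partner of \PI's point. Two pairs
  $\{x,x'\}$ and $\{y,y'\}$ remain, and \PI takes $x$, say. Now \PII takes
  $y$ or $y'$, which keeps the two sets in the same orbit. If \PI then
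  takes $x'$, the final sets are in the same orbit too. Otherwise both
  final sets meet each pair once, and \PII's choice between $y$ and $y'$
  has determined the orbit of \PI's set. He chooses an orbit whose members
  contain lines, if there is one.
\end{proof}

\section{Three auxiliary games}\label{s:tools}
\subsection{Writing a bit}
A \emph{cell} is an ordered list of ten distinct points. We regard its
first five entries and its last five entries as two copies of $\Z_5$. A
pair in $\Z_5$ has \emph{type}~0 if its elements differ by $\pm1$, and
type~1 if they differ by $\pm2$.

\begin{defn}
  A set $A$ \emph{writes} $i\in\{0,1\}$ on a cell if it meets one copy of
  $\Z_5$ in a pair of type $i$, and the other in three points.
\end{defn}

A set writes at most one bit on a cell, and it writes nothing unless it
contains exactly five of the ten points. Permutations act on cells entry
by entry, and $A$ writes $i$ on $\Gamma$ if and only if $gA$ writes $i$ on
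$g\Gamma$.

\begin{lemma}\label{l:bit}
  Let $i\in\{0,1\}$. If two players alternately claim the points of a
  cell, then the second player can ensure that his set writes $i$.
\end{lemma}
\begin{proof}
  The pairs of type $i$ in a copy of $\Z_5$ form a 5-cycle. When the
  opponent first plays in a copy, what remains of this cycle is a path on
  four vertices, and our player takes an interior vertex of the path. When
  the opponent next plays in that copy, our player takes a free neighbour
  of this vertex. At some point the opponent makes a third move in one of
  the copies. That copy is then full, and our player's points in it form a
  pair of type $i$. However he continues, he finishes with three points of
  the other copy.
\end{proof}

Note that the opponent has no say in what is written. This would fail for
a signature such as `one point from each of these pairs', which the
opponent can impose by a pairing strategy.

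\subsection{Sharing many sets}
The next lemma is a standard use of the potential method of Erd\H{o}s and
Selfridge~\cite{es}; see Beck~\cite{beckbook} for many results of this
kind. We include the short proof.

\begin{lemma}\label{l:share}
  Let $Y$ be a set of even size, and let $\cQ$ be a family of subsets of
  $Y$ with $\sum_{Q\in\cQ}2^{-|Q|/6}<1/3$. If two players alternately
  claim the points of $Y$, then the second player can ensure that each
  player gets at least a quarter of every $Q\in\cQ$.
\end{lemma}
\begin{proof}
  If the second player has $r$ points of $Q$ and his opponent has $s$, put
  \[
    w_+(Q)=2^{-|Q|/6}(3/2)^r(1/2)^s,\qquad
    w_-(Q)=2^{-|Q|/6}(1/2)^r(3/2)^s.
  \]
  Let $W$ be the sum of all these weights, and for a free point $y$ let
  $d(y)=\frac12\sum_{Q\ni y}(w_+(Q)-w_-(Q))$. Then $W$ changes by $d(y)$
  if the second player takes $y$, and by $-d(y)$ if his opponent does.

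  Initially $W<2/3$, and the opening move does not change $W$. The second
  player always takes a point minimising $d$. This does not decrease any
  value of $d$, so his move and the next one together do not increase $W$.
  His last move multiplies $W$ by at most $3/2$. Hence every weight is
  less than~1 at the end. But if either player had three quarters of some
  $Q$, then one of its weights would be at least
  $2^{-|Q|/6}(27/16)^{|Q|/4}\ge1$.
\end{proof}

\subsection{The tie-break}
A family of sets is \emph{intersecting} if any two of its members meet.

\begin{lemma}\label{l:tie}
  Let $G$ be a permutation group on $X$ with no fixed-point-free
  involution, and let $U\subset X$ satisfy $|U\cap gU|\ge4$ for all
  $g\in G$. Then for all $a,b\in G$ there are a set
  $Z(a,b)\subset aU\cap bU$ of at most four points and an intersecting
  family $\cT(a,b)\subset X^{(k)}$ such that
  \begin{enumerate}[label=(\alph*)]
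  \item $\cT(a,b)=\cT(b,a)$, and $\cT(ga,gb)=g\cT(a,b)$ for all $g\in G$;
  \item from any position in which \PI has at most $k$ points, none of
    them in $Z(a,b)$, he can ensure that his first $k$ points form a
    member of $\cT(a,b)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The group $G$ acts by left multiplication on the sets $\{a,b\}$, where
  we allow $a=b$. The stabiliser $H$ of $\{a,b\}$ has order at most~2. It
  is enough to choose an $H$-invariant set $Z$ and family $\cT$ for one
  representative of each orbit, and then to translate them. The set
  $V=aU\cap bU$ is $H$-invariant and has at least four points.

  If $n$ is odd, let $Z$ be an $H$-invariant set of two points of $V$. If
  $n$ is even and $H$ fixes a point of $V$, let $Z$ consist of that point.
  In both cases let $\cT$ be the family of $k$-sets disjoint from $Z$.
  This is intersecting, as $|X\setminus Z|=2k-1$. At each of his first $k$
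  turns \PI has more than $|Z|$ free points to choose from, so he can
  avoid $Z$.

  In the remaining case $n$ is even and $H=\{1,h\}$, where $h$ fixes no
  point of $V$. Choose four distinct points $u$, $u'=hu$, $v$, $v'=hv$ of
  $V$ to form $Z$. By hypothesis $h$ fixes some point $z$, and
  $z\notin Z$. Let $\cT$ consist of the $k$-sets $A$ such that
  \begin{itemize}
  \item $|A\cap Z|\le1$ or $A\cap Z=\{u,u'\}$; or
  \item $z\in A$, and $A\cap Z$ is $\{u,v\}$ or $\{u',v'\}$; or
  \item $z\notin A$, and $A\cap Z$ is $\{u,v'\}$ or $\{u',v\}$.
  \end{itemize}
  This family is $H$-invariant. It contains no two complementary sets, so
  it is intersecting.

  \PI plays outside $Z$ whenever he can. If he is ever unable to, then $z$
  has been claimed and the free points are two or four points of $Z$. If
  there are two, he finishes with just one point of $Z$. If there are
  four, he takes $u$. He then gets one of $u',v$ if $z$ is red, and one of
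  $u',v'$ if $z$ is blue.
\end{proof}

\section{First player wins}\label{s:main}
In this section we prove Theorem~\ref{t:general}. One direction is
Proposition~\ref{p:no}(a), so fix a non-trivial group $G$ on $X$ that
satisfies~\eqref{e:motion} and has no fixed-point-free involution.

As in~\cite{jlw}, we look for a $G$-invariant intersecting family
$\cW\subset X^{(k)}$ such that \PI can make his first $k$ points a member
of $\cW$. He then wins the game with lines $X^{(k)}\setminus\cW$, since
\PII's first $k$ points must form a line. Any unwanted automorphisms will
be removed afterwards.

The constant $c$ is chosen last, and is small in terms of all our other
constants. By~\eqref{e:motion} we have
\[
  n\ge\mu(g)\ge1/c\quad\text{for all }g\ne1,
  \qquad\text{and}\qquad |G|\le 1+c2^{cn}\le2^{cn}.
\]
In particular, we may assume that $n$ and the numbers $\mu(g)$, $g\ne1$,
exceed any given absolute constant.

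\subsection{The game}
Put $N=\lfloor n/200\rfloor$ and $\eta=10^{-4}$, and call $g\in G$
\emph{far} if $\mu(g)\ge\eta n$. We start by dividing the board into
zones. \PI will open in a zone $E$, keep a record of his opening in a zone
$S$, destroy false records in zones $T_i$, and save a zone $U$ for the
end.

\begin{lemma}\label{l:layout}
  There are absolute constants $\kappa>0$ and $C\in\mathbb N$ such that
  the following holds whenever $c$ is small enough. There are a number
  $\theta\le N/50$, disjoint sets $S,E,U,T_1,\dots,T_C\subset X$, and
  disjoint cells $\Gamma_1,\dots,\Gamma_N,\Delta_1,\dots,\Delta_N$ in $S$,
  with these properties.
  \begin{enumerate}[label=(\alph*)]
  \item $|E|$ is even, $|E|\le N/50$, $|U|\le\theta-4$, and at least $n/4$
    points lie in none of the sets $S,E,U,T_i$.
  \item $|U\cap gU|\ge4$ for all $g\in G$. For $g\ne1$, each of
    $E\cap g^{-1}U$ and $E\cap gS$ has at least $40\kappa\mu(g)$ points.
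  \item Suppose that $R\subset E$ contains at least a quarter of
    $E\cap gS$ for every $g\ne1$. Then there are $g_1,\dots,g_C\in G$ such
    that each far $g$ satisfies one of the following:
    \begin{itemize}
    \item $g\Gamma_j\subset R$ for more than $2\theta$ values of $j$;
    \item for some $i$, we have $g\Gamma_j=g_i\Gamma_j\subset T_i$ for
      more than $3\theta$ values of $j$.
    \end{itemize}
  \end{enumerate}
\end{lemma}

Here equality of cells means equality as ordered lists. We postpone the
proof to Section~\ref{s:layout}, and first show how the lemma is used. We
call the $\Gamma_j$ \emph{check cells} and the $\Delta_j$ \emph{message
cells}.

To each $R\subset E$ assign a word
$w(R)=(w_1(R),\dots,w_N(R))\in\{0,1\}^N$, in such a way that the words of
distinct sets differ in more than $N/4$ places. The usual greedy choice
achieves this, because a Hamming ball of radius $N/4$ contains at most
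$e^{-N/8}2^N$ words, while $2^{|E|}\le e^{N/8}$.

\begin{defn}
  Let $A\in X^{(k)}$, $a\in G$ and $R\subset E$. The pair $(a,R)$ is a
  \emph{signature} of $A$ if
  \begin{enumerate}[label=\textup{(S\arabic*)}]
  \item $A$ fails to write $1$ on at most $\theta$ of the cells
    $a\Gamma_j$;
  \item for each far $g$, $A$ fails to write $1$ on more than $2\theta$ of
    the cells $ag\Gamma_j$;
  \item $A$ writes $w_j(R)$ on $a\Delta_j$ for all but at most $N/20$
    values of $j$;
  \item $aR\subset A$, and $|agR\setminus A|\ge\kappa\mu(g)$ for each
    $g\ne1$.
  \end{enumerate}
\end{defn}

Clearly $(a,R)$ is a signature of $A$ if and only if $(ga,R)$ is a
signature of $gA$. The purpose of the first three conditions is that $R$
can be read off before the game is over.

\begin{lemma}\label{l:read}
  Suppose that $A$ and $A'$ have signatures $(a,R)$ and $(a',R')$, and
  that $|A\sd A'|\le\theta$. Then $R=R'$.
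\end{lemma}
\begin{proof}
  Write $a'=ag$. The cells $ag\Gamma_j$ are disjoint, so by (S1) for $A'$
  the set $A$ fails to write 1 on at most $2\theta$ of them. By (S2) for
  $A$, the element $g$ is not far. Hence $a'\Delta_j=a\Delta_j$ for all
  but at most $\eta n$ values of $j$. Also $A$ and $A'$ agree on all but
  at most $\theta$ of the cells $a\Delta_j$. So, by (S3), the words $w(R)$
  and $w(R')$ differ in at most $N/10+\theta+\eta n<N/4$ places.
\end{proof}

Now apply Lemma~\ref{l:tie} to $U$. Let $\cW$ consist of those
$A\in X^{(k)}$ having a signature $(a,R)$ with the following property:
\begin{equation}\label{e:win}
  \parbox{0.8\textwidth}{whenever $B$ is a $k$-set disjoint from $A$ and
  $(b,R')$ is a signature of $B$, we have $A\in\cT(a,b)$.}
\end{equation}
This family is $G$-invariant. It is also intersecting. Indeed, if
$A,B\in\cW$ were disjoint, with signatures $(a,R)$ and $(b,R')$ as
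in~\eqref{e:win}, then both would belong to the intersecting family
$\cT(a,b)=\cT(b,a)$.

\subsection{The strategy}
\PI will use second player strategies on parts of the board, although \PII
is free to play elsewhere. Let $Y$ be a set of free points of even size,
and let $\Phi$ be a second player strategy on $Y$. To \emph{follow $\Phi$
on $Y$}, \PI keeps an imaginary game on $Y$. If \PII has just claimed a
point that is still free in the imaginary game, then \PI enters it as the
opponent's move. Otherwise he invents a move for the opponent. In either
case he then claims the reply given by $\Phi$. This is legal, because
every blue point of $Y$ belongs to the imaginary opponent.

Suppose that he starts doing this with \PII to move, and that the set $O$
of free points outside $Y$ is non-empty. When the imaginary game ends,
$|Y|$ further points have been claimed. So at that moment
\begin{equation}\label{e:follow}
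  \parbox{0.8\textwidth}{exactly $|O|$ points are free, \PII is to move,
  and \PI has at most $k$ points.}
\end{equation}
The last claim holds because \PI has $(n-|O|+1)/2\le n/2$ points. His
points in $Y$ are exactly those he has in the imaginary game.

We will twice use Lemma~\ref{l:share} for a family that has at most two
sets for each $g\ne1$, each of size at least $\kappa\mu(g)/2$. The lemma
does apply, since $2\sum_{g\ne1}2^{-\kappa\mu(g)/12}\le2c<1/3$.

\begin{proposition}\label{p:strategy}
  \PI can ensure that the set $A$ of his first $k$ points belongs to
  $\cW$.
\end{proposition}
\begin{proof}
  He plays in three stages.

  \medskip\noindent\emph{Stage 1: choosing $R$.}
  Consider the second player strategy on
  $E\cup\Gamma_1\cup\dots\cup\Gamma_N$ that answers each move in the same
  one of these sets. On each check cell it writes 1, using
  Lemma~\ref{l:bit}. On $E$ it uses Lemma~\ref{l:share} for the sets
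  $E\cap g^{-1}U$ and $E\cap gS$ with $g\ne1$. \PI follows this strategy,
  always placing invented moves in $E$, and stops as soon as $E$ is full
  in the imaginary game.

  Let $R$ be the set of red points in $E$ at this moment. Then
  \begin{equation}\label{e:gR}
    |gR\cap U|\ge10\kappa\mu(g)\qquad\text{for all }g\ne1,
  \end{equation}
  and $R$ satisfies the hypothesis of Lemma~\ref{l:layout}(c). Let
  $g_1,\dots,g_C$ be the elements given there. Call a cell $g_i\Gamma_j$ a
  \emph{target} if it is contained in $T_i$. The targets are disjoint from
  each other and from $S\cup E\cup U$.

  So far all red points are in $E$ or in check cells, and on the check
  cells the real and imaginary positions agree. Each move of \PII outside
  the check cells was answered in $E$, so he has made at most $|E|/2$ such
  moves.

  \medskip\noindent\emph{Stage 2: recording $R$.}
  Divide the free points outside $U$ into \emph{parts} as follows. The
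  free points of each check cell form a part, and so do the free points of
  each target. Each message cell with no blue point is a part. Every
  remaining point is a part by itself. There are at least $n/4-|E|/2$
  parts of this last kind, and we discard one or two of them so that the
  number of parts of odd size is even. Let $Y$ be the union of the parts
  that remain, and arrange the odd parts in pairs.

  \PI follows the second player strategy on $Y$ that answers the
  opponent's first move in a pair of odd parts in the other part of that
  pair, and answers every other move in the same part. Thus he is the
  second player in each even part. In an odd part the first point may go
  to either player, and after that he is the second player.

  On the check cells he carries on writing 1, and on each message cell
  $\Delta_j$ that is a part he writes $w_j(R)$. On each target he makes
  sure that he does not write 1. To see that he can, note that at the
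  start of the stage the target has no red points; say it has $t$ blue
  ones. If $t=0$ he writes 0. If $t=1$ and he is to get the next point of
  the target, then he treats the blue point as the opening move and again
  writes 0. In every other case he gets at most four of the ten points,
  whatever he does.

  Let $F$ be the set of free points when this imaginary game ends.
  By~\eqref{e:follow} we have $1\le|F|\le|U|+2\le\theta-2$, and $A$ will
  consist of the present red points together with some points of $F$.
  Thus, in any family of disjoint cells, the rest of the game can alter
  what is written on at most $\theta$ cells.

  It follows that $(1,R)$ will satisfy (S1), (S2) and (S3) for $A$,
  however play continues. For (S1) this is immediate. For (S3), the number
  of errors is at most $|E|/2+\theta\le N/20$. For (S2), let $g$ be far.
  If more than $2\theta$ of the cells $g\Gamma_j$ lie in $R$, then $A$
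  writes nothing on these. Otherwise more than $3\theta$ of them are
  targets, and $A$ writes 1 on at most $\theta$ targets.

  \medskip\noindent\emph{Stage 3: the endgame.}
  All definitions in this paragraph and the next refer to the position at
  the end of Stage~2. Call a $k$-set \emph{possible} if it contains no red
  point and omits at most one blue point. Since $|X\setminus A|\le k+1$,
  every $k$-set disjoint from $A$ will be possible. Two possible sets
  differ in at most $|F|+2\le\theta$ points. Suppose that some possible
  set $B_0$ has a signature, and fix such a set and a signature $(b,R')$
  of it. By Lemma~\ref{l:read}, every signature of every possible set has
  the form $(bg,R')$ for some $g\in G$. If no possible set has a
  signature, we put $b=1$ and ignore everything below that involves $R'$.

  Let $Z=Z(1,b)$, which is a subset of $U$. Choose $O$ with
  $Z\cap F\subset O\subset F$ and $1\le|O|\le5$ such that
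  $Y'=F\setminus O$ has even size. Let $\cQ$ consist of the following
  sets, for $g\ne1$:
  \begin{itemize}
  \item $gR\cap U\cap Y'$, if this has at least $5\kappa\mu(g)$ points;
  \item $bgR'\cap Y'$, if this has at least $\kappa\mu(g)/2$ points.
  \end{itemize}

  \PI follows the strategy of Lemma~\ref{l:share} for $\cQ$ on $Y'$. When
  that imaginary game ends, at most five points are free, and he has at
  most $k$ points, none of them in $Z$. He then uses Lemma~\ref{l:tie} to
  finish with $A\in\cT(1,b)$. It remains to check (S4) and~\eqref{e:win}.
  We may assume that $\kappa\mu(g)\ge20$ for all $g\ne1$.

  Certainly $R\subset A$. Let $g\ne1$, and recall that $U$ had no red
  points at the end of Stage~2. If $gR\cap U\cap Y'$ has fewer than
  $5\kappa\mu(g)$ points then, by~\eqref{e:gR}, at least
  $5\kappa\mu(g)-5$ points of $gR$ were already blue. Otherwise the
  imaginary opponent gets at least $\frac54\kappa\mu(g)$ points of $gR$,
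  and all but at most five of these end up blue. Either way
  $|gR\setminus A|\ge\kappa\mu(g)$. So (S4) holds, and $(1,R)$ is a
  signature of $A$.

  Next we claim that $A$ meets $bgR'$ for every $g\ne1$. We may assume
  that $bgR'$ had no red point at the end of Stage~2. By (S4) for $B_0$,
  at least $\kappa\mu(g)$ points of $bgR'$ lie outside $B_0$. As $B_0$ is
  possible, at most one of these was blue, and so the others lie in $F$.
  Hence $|bgR'\cap Y'|\ge\kappa\mu(g)-6\ge\kappa\mu(g)/2$. This set is
  therefore in $\cQ$, and \PI gets a point of it, as claimed.

  Finally, let $B$ be a $k$-set disjoint from $A$. Any signature of $B$
  has the form $(bg,R')$, and then $bgR'\subset B$ by (S4). The claim
  forces $g=1$. Since $A\in\cT(1,b)$, this proves~\eqref{e:win}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
  By Proposition~\ref{p:strategy}, the game with lines
  $X^{(k)}\setminus\cW$ is a \PI win, and $G$ acts on it by automorphisms.
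  \PI's strategy ends the game in round $k$, so we are free to add lines
  with more than $k$ points. We use these to cut the automorphism group
  down to $G$.

  Let $J=X\setminus E$. Then $|J|\ge k+3$, and for $g\ne1$ we have
  $|J\sd gJ|\ge|gE\cap U|\ge6$. Take a tree on $X$ consisting of paths of
  lengths $1$, $2$ and $n-4$ from a common vertex; this tree has no
  non-trivial automorphism. Let $\cH$ consist of the sets $g(J\sd D)$,
  where $g\in G$ and $D$ is empty, a single point, or an edge of the tree.
  Add the members of $\cH$ as lines.

  Members of $\cH$ arising from different $g$ differ in at least two
  points. So the sets $gJ$ are the only members of $\cH$ that remain in
  $\cH$ whichever single point is added or removed. An automorphism $\pi$
  of the game preserves $\cH$, and hence $\pi J=gJ$ for some $g\in G$. Now
  $g^{-1}\pi$ fixes $J$, so it permutes the members of $\cH$ that differ
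  from $J$ in exactly two points. These correspond to the edges of the
  tree. Thus $g^{-1}\pi$ is an automorphism of the tree, and $\pi=g$.
\end{proof}

\subsection{Proof of Lemma~\ref{l:layout}}\label{s:layout}
We choose the zones at random, and then the cells. Part~(c) is in the
spirit of list decoding: each far element is either ruled out by $R$ or
resembles one of a bounded number of elements. The constants are
\begin{gather*}
  p=\tfrac12(\eta/32)^{20},\qquad \gamma=10^{-8}p^2,\qquad
  C=\lceil(2/\gamma)^{10}\rceil,\qquad q=\bigl(\gamma/(32C)\bigr)^{10},\\
  \eps=10^{-4}\min(p/C,\,q),\qquad \kappa=\gamma\eps/80,
\end{gather*}
and we put $\theta=3\eps n$. Since $N\ge n/201$, we have
\begin{equation}\label{e:theta}
  \theta\le N/50,\qquad pN/(2C)>2\theta,\qquad qN/2>3\theta.
\end{equation}
For $g,h\in G$ let $\nu(g,h)$ be the number of points $x$ with
$gx=hx\ne x$, and write
\[
  D_i(g,h)=\{x\in S: gx=hx\in T_i\}.
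\]

\begin{lemma}\label{l:zones}
  There are disjoint sets $S,E,U,T_1,\dots,T_C$ such that
  \begin{enumerate}[label=(\roman*)]
  \item $|S|\ge n/5$, $|E|\le2\gamma n$, $|U|\le2\eps n$, $|E|$ is even,
    and at least $n/4$ points lie in none of the sets;
  \item $|U\cap gU|\ge\eps^2n/2$ for all $g$;
  \item $|E\cap g^{-1}U|\ge\gamma\eps\mu(g)/2$ and
    $|E\cap gS|\ge\gamma\mu(g)/8$ for all $g\ne1$;
  \item if $\nu(g,h)<\gamma n$ then
    $|S\cap g^{-1}E\cap h^{-1}E|\le\gamma^2n$;
  \item if $\nu(g,h)\ge\gamma n$ then $|D_i(g,h)|\ge\gamma n/(32C)$ for
    every $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Independently put each point in $S$ with probability $1/4$, in $E$ with
  probability $\gamma$, in $U$ with probability $\eps$, in each $T_i$ with
  probability $1/(4C)$, and otherwise in none of the sets.

  The quantity in (ii) has mean at least $\eps^2n$. Those in (iii) have
  means $\gamma\eps\mu(g)$ and $\gamma\mu(g)/4$. In (iv), a point $x$ can
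  contribute only if $gx\ne x$ and $hx\ne x$. It then does so with
  probability $\gamma/4$ if $gx=hx$, and $\gamma^2/4$ otherwise, so the
  mean is at most $\gamma^2n/2$. In (v) the mean is $\nu(g,h)/(16C)$.

  Changing the zone of one point changes each of these quantities by at
  most~3. By the bounded differences inequality~\cite{mcd}, such a
  quantity that depends on only $M$ points differs from its mean by $t$ or
  more with probability at most $2\exp(-2t^2/(9M))$. The quantities in
  (iii) depend only on the $\mu(g)$ points moved by $g$. So there is a
  constant $\alpha>0$, independent of $c$, such that each inequality in
  (iii) fails with probability at most $2\cdot2^{-\alpha\mu(g)}$, and each
  of the other $O(|G|^2)$ inequalities fails with probability at most
  $2\cdot2^{-\alpha n}$. For small $c$ the total is at most
  $4c+O(2^{(2c-\alpha)n})<1/2$. Finally, $|E|$ is even with probability
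  $\frac12(1+(1-2\gamma)^n)\ge\frac12$.
\end{proof}

Fix these sets. Parts (a) and (b) of Lemma~\ref{l:layout} follow at once
from (i)--(iii).

\begin{lemma}\label{l:cells}
  There are disjoint cells
  $\Gamma_1,\dots,\Gamma_N,\Delta_1,\dots,\Delta_N$ in $S$ such that
  \begin{enumerate}[label=(\roman*)]
  \item whenever $R\subset E$ and $g_1,\dots,g_C\in G$ are such that
    $\bigcup_i(S\cap g_i^{-1}R)^{10}$ has at least $pn^{10}$ elements, it
    contains at least $pN/2$ of the $\Gamma_j$;
  \item whenever $\nu(g,h)\ge\gamma n$, each set $D_i(g,h)$ contains at
    least $qN/2$ of the $\Gamma_j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Order $S$ uniformly at random, and take the cells to be the first $2N$
  blocks of ten points. Let $\cD\subset S^{10}$ have at least
  $\rho n^{10}$ elements, where $\rho$ is $p$ or $q$, and let $f$ be the
  number of $j$ with $\Gamma_j\in\cD$. The mean of $f$ is at least
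  $(\rho-45/n)N\ge3\rho N/4$, and exchanging two points of the ordering
  changes $f$ by at most~2. Azuma's inequality for random permutations
  (see~\cite{mcd}) gives
  $\mathbb P(f\le\mathbb Ef-t)\le\exp(-t^2/(8n))$. Hence $f<\rho N/2$ with
  probability at most $2^{-\rho^2n/10^7}$.

  In (i) there are at most $2^{(2\gamma+Cc)n}$ sets $\cD$, with $\rho=p$.
  In (ii) there are at most $C2^{2cn}$ sets $\cD=D_i(g,h)^{10}$, with
  $\rho=q$ by Lemma~\ref{l:zones}(v). As $2\gamma<p^2/10^7$, the union
  bound completes the proof when $c$ is small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:layout}]
  Only part~(c) remains. Let $R$ be as given there, and call a far element
  $g$ a \emph{survivor} if at most $2\theta$ of the cells $g\Gamma_j$ lie
  in $R$.

  Suppose that there are survivors $g_1,\dots,g_C$ with
  $\nu(g_i,g_l)<\gamma n$ whenever $i\ne l$, and put
  $P_i=S\cap g_i^{-1}R$. By Lemma~\ref{l:zones} and the hypothesis on $R$,
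  \[
    \gamma\eta n/32\le|P_i|\le2\gamma n,\qquad
    |P_i\cap P_l|\le\gamma^2n\quad(i\ne l).
  \]
  The Cauchy--Schwarz inequality and the choice of $C$ give
  \[
    \Bigl|\bigcup_iP_i^{10}\Bigr|
    \ge\frac{\bigl(\sum_i|P_i|^{10}\bigr)^2}{\sum_{i,l}|P_i\cap P_l|^{10}}
    \ge\frac{C^2(\gamma\eta n/32)^{20}}
            {C(2\gamma n)^{10}+C^2(\gamma^2n)^{10}}
    \ge pn^{10}.
  \]
  By Lemma~\ref{l:cells}(i), some $P_i$ contains at least $pN/(2C)$ check
  cells. By~\eqref{e:theta}, this contradicts $g_i$ being a survivor.

  Now take a maximal set of survivors $g_1,\dots,g_r$ with
  $\nu(g_i,g_l)<\gamma n$ whenever $i\ne l$. We have just seen that $r<C$,
  and we put $g_i=1$ for $r<i\le C$. Every survivor $g$ has
  $\nu(g,g_i)\ge\gamma n$ for some $i\le r$. This follows from maximality,
  or, if $g$ is itself on the list, from $\nu(g,g)=\mu(g)\ge\eta n$. By
  Lemma~\ref{l:cells}(ii) and~\eqref{e:theta}, more than $3\theta$ of the
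  $\Gamma_j$ lie in $D_i(g,g_i)$. For each of these,
  $g\Gamma_j=g_i\Gamma_j\subset T_i$.
\end{proof}

\section{Sim-like games and primitive groups}\label{s:groups}
It remains to verify~\eqref{e:motion} for the groups in our other
theorems. From now on $c$ is the constant of Theorem~\ref{t:general}.

\subsection{Complete graphs}
\begin{proof}[Proof of Theorem~\ref{t:sim}]
  Let $S_m$ act on the edges of $K_m$. A permutation that moves a vertex
  fixes at most one edge at that vertex. So a permutation moving $j$
  vertices moves at least $j(m-2)/2$ edges, and there are at most $m^j$
  such permutations. The sum in~\eqref{e:motion} is therefore at most
  \[
    \sum_{j\ge2}\bigl(m2^{-c(m-2)/2}\bigr)^j,
  \]
  which tends to~0. An involution exchanges some two vertices, and so
  fixes the edge between them. By Theorem~\ref{t:general} there is a \PI
  win whose family of lines is $S_m$-invariant. This is a sim-like game:
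  the forbidden graphs are those formed by the lines.
\end{proof}

\subsection{Groups of small order}
\begin{lemma}\label{l:small}
  If $n$ is large, then every transitive group $G$ of degree $n$ with
  $\log_2|G|\le\frac12\sqrt{cn}$ satisfies~\eqref{e:motion}.
\end{lemma}
\begin{proof}
  Let $\ell=\log_2|G|$. We use the well known bound $\mu(g)\ge n/\ell$ for
  $g\ne1$. To see it, choose conjugates of $g$ in turn, each moving a
  point fixed by all the earlier ones. By transitivity we can do this at
  least $n/\mu(g)$ times, and each step at least doubles the order of the
  group generated. Hence the sum in~\eqref{e:motion} is at most
  $2^{\ell-cn/\ell}\le2^{-\sqrt{cn}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
  Zenkov~\cite{zenkov} proved that any nilpotent subgroup of a finite
  group has three conjugates whose intersection lies in the Fitting
  subgroup. Apply this to a Sylow 2-subgroup $P$ of our group $G$. The
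  Fitting subgroup of $G$ has odd order, so three conjugates of $P$
  intersect trivially. Thus the action of $G$ on the $n$ cosets of $P$ is
  faithful, and $|G|\le n^3$. As $n$ is odd, every involution has a fixed
  point. Now apply Lemma~\ref{l:small} and Theorem~\ref{t:general}.
\end{proof}

\subsection{Primitive groups}
\begin{proof}[Proof of Theorem~\ref{t:primitive}]
  By Theorem~\ref{t:general} it is enough to check~\eqref{e:motion}.
  Mar\'oti~\cite{maroti} proved that a primitive group $G$ of degree $n$,
  other than four Mathieu groups, either has order less than
  $n^{1+\lfloor\log_2n\rfloor}$ or satisfies
  $A_m^r\le G\le S_m\wr S_r$. In the second case $S_m$ acts on the
  $t$-subsets of $\{1,\dots,m\}$ for some $1\le t\le m/2$, and the wreath
  product has its product action, of degree $n=\binom mt^r$.

  In the first case Lemma~\ref{l:small} applies. It also applies in the
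  second case if $tr\ge3$, since then $m=O(n^{1/3})$ and $r\le\log_2n$, so
  that $\log|G|=O(n^{1/3}\log^2n)$. The case $t=r=1$ gives $A_n$ and
  $S_n$, and the case $t=2$, $r=1$ is covered by the estimate in the proof
  of Theorem~\ref{t:sim}.

  This leaves $t=1$, $r=2$, where the board is an $m\times m$ grid. There
  are at most $(m!)^2$ elements that exchange rows with columns, and each
  fixes at most $m$ points. Any other element that moves $j$ of the $2m$
  rows and columns moves at least $jm/2$ points, and there are at most
  $(2m)^j$ such elements. So the sum in~\eqref{e:motion} is at most
  \[
    (m!)^2\,2^{-c(m^2-m)}+\sum_{j\ge2}\bigl(2m2^{-cm/2}\bigr)^j,
  \]
  which tends to~0.
\end{proof}

\section{Open Problems}
The games in Theorem~\ref{t:sim} have very many forbidden graphs, and
these grow with $m$. The games that people actually play have only one.

\begin{question}
  Is there a sim-like game with a single forbidden graph that is a \PI
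  win? Is there a fixed finite family of graphs for which \PI wins on
  $K_m$ for all large $m$?
\end{question}

Our constant $c$ is tiny, so the proofs say nothing about boards of any
reasonable size. Some small exceptions to Theorem~\ref{t:primitive} do
exist, since there is no transitive \PI win on 5 or 7 points~\cite{jlw}.

\begin{question}
  Which primitive groups of small degree are exceptions to
  Theorem~\ref{t:primitive}? What is the least $m$ for which some sim-like
  game on $K_m$ is a \PI win?
\end{question}

Finally, the picture for imprimitive groups is incomplete. By
Lemma~\ref{l:small}, fixed-point-free involutions are the only obstruction
for transitive groups of order $2^{o(\sqrt n)}$. The groups in
Proposition~\ref{p:no}(c), for which this fails, have order
$2^{\Theta(n\log n)}$.

\begin{question}
  Is there a $\delta>0$ such that every transitive group of large degree
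  $n$ and order at most $2^{\delta n}$, with no fixed-point-free
  involution, is the automorphism group of a \PI win?
\end{question}

\end{document}
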